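\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}\newcommand{\bbF}{\mathbb F}
\newcommand{\bbK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
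\newcommand{\SU}{\mathrm{SU}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ii}{\mathrm i}\newcommand{\ve}{\varepsilon}
\newcommand{\nn}{\{\nabla\cdot\nabla\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Einstein metrics near the Killing form]{Einstein metrics near the
Killing form:\\ a short proof of the Derdzinski--Gal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ be the set of Levi-Civita connections of left-invariant Einstein
metrics on $\SL(n,\bbR)$, $\SL(n,\bbC)$, $\SL(n/2,\bbH)$ or $\SU(l,j)$, where
$n=l+j\ge3$. Derdzinski and Gal proved that the component of $\cE$ containing
the connection of the Killing form is open in $\cE$, and is parametrized by the
matrices of square zero in the Lie algebra. We give a short, self-contained
proof. It uses the Einstein equation only up to second order, together with its
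invariance under conjugation and one computation with block matrices. We also
correct the number of orbits in this component for $\SL(n,\bbR)$ with $n$ even.
\end{abstract}

\subjclass[2020]{53C30, 53C50, 53C25}
\keywords{Left-invariant Einstein metric, Killing form, square-zero matrix}
\maketitle

\section{Introduction}\label{in}

The Killing form $\beta$ turns every semisimple Lie group into an Einstein
manifold, in general of indefinite signature. It is seldom the only
left-invariant metric to do so. D'Atri and Ziller \cite{DZ} found further
Riemannian examples on all compact simple groups of dimension greater than three,
and Gibbons, L\"u and Pope \cite{GLP} found an indefinite one on $\SU(3)$. In the
absence of a classification, one may pose the local problem of
\begin{enumerate}
\item[($*$)] \emph{describing the left-invariant Einstein metrics close to
$\beta$.}
\end{enumerate}
Derdzinski and Gal \cite{DG} solved ($*$) for simple groups. By \cite{DG2}, the
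inverse function theorem suffices except for groups locally isomorphic to
\begin{equation}\label{grp}
\SL(n,\bbR),\quad\SL(n,\bbC),\quad\SL(n/2,\bbH),\quad\SU(l,j),
\end{equation}
where $n=l+j\ge3$ and $l\ge j\ge0$, with $n$ even in the third case. For these
groups, let $\cE$ be the set of Levi-Civita connections of left-invariant
Einstein metrics, and $D\in\cE$ that of $\beta$. Their main result
\cite[Theorem 22.2]{DG} shows that the component of $D$ is open in $\cE$, and
identifies it, through an explicit quadratic mapping, with the cone $a^2=0$ in
the Lie algebra.

The proof in \cite{DG}, the only one known to us, rests on a nine-parameter
ansatz subject to eight polynomial equations. A calculus of ``negligible''
polynomials and an induction on jets show that the ansatz captures all analytic
curves of solutions. A rationality argument and the curve-selection lemma then
finish the proof.

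The present paper replaces all of these steps by a symmetry argument. We prove
the full result, restated as Theorem~\ref{main}, and its companions
\cite[Theorems 22.3, 22.4]{DG}, which are Theorems~\ref{isol} and~\ref{holo}
below. The first of the two says that the Killing metric of $\SU(n)$ is isolated,
a case of the finiteness conjecture of B\"ohm, Wang and Ziller \cite{BWZ}. One
orbit count needs a correction (Remark~\ref{corr}). Apart from linear algebra,
including Schur's lemma and Witt's theorem, we use only the inverse function
theorem and the identity theorem for holomorphic mappings.

Several ingredients are borrowed, although all are proved here. From \cite{DG} we
take the operators (\ref{ops}), the trace computations behind
Lemmas~\ref{trace} and~\ref{split}, the splitting used for the real Lie algebra
underlying $\fsl(n,\bbC)$, and the device of conjugating a solution towards $D$.
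The spectrum of the operator $\Omega$ below goes back to Meyberg \cite{Me}.
Second-order obstructions to Einstein deformations are due to Koiso \cite{Ko}.
Batat, Hall, Murphy and Waldron \cite{BHMW} showed that on $\SU(n)$ the
obstruction is the traceless part of $a^2$. They deduced rigidity for odd $n$,
even among non-invariant metrics, and identified the directions left
unobstructed for even $n$. Our reduction to $\fsl(n,\bbC)$-valued equations is the
equivariant Lyapunov--Schmidt method, and the appearance of just two eigenvalues
in Section~\ref{nk} is familiar from bifurcation theory with permutation symmetry
\cite{FR,St}. The metrics in Section~\ref{bl} are of the type studied in
\cite{DZ}.

\section{Outline of the argument}\label{ou}

Almost all of the work takes place in $\fh=\fsl(n,\bbC)$. We write the normalized
Einstein equation as $E(P)=0$, where $P$ is an endomorphism of $\fh$ and $P=1$
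represents $\beta$. The kernel of the linearized equation is a copy of $\fh$.

In Section~\ref{tr} we construct operators $H_a$, quadratic in $a\in\fh$, such
that $E(1-H_a)$ vanishes to second order when $a^2=0$. Conjugation by a
one-parameter group then leaves no room for terms of higher order, so that
$E(1-H_a)=0$.

Conversely, the inverse function theorem reduces $E(P)=0$, near $P=1$, to an
equation $F(a)=0$, where $F$ commutes with conjugation and
\[
F(a)=\kappa\,(a^2)_0+O(|a|^3),\qquad\kappa\ne0.
\]
Here $(\ )_0$ is the traceless part. In Section~\ref{nk} we see that a small
\emph{diagonal} zero of $F$ has at most two eigenvalues, of equal multiplicities.
The corresponding metric then depends on just four scalars, and a direct
computation (Section~\ref{bl}) shows that the zero is $0$. Every matrix has its
diagonalized semisimple part in the closure of its conjugacy class, so all small
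zeros $a$ of $F$ are nilpotent. Such an $a$ is conjugate to $ta$ for all $t\ne0$,
and the leading term of $F(ta)=0$ gives $a^2=0$.

\section{Connections and metrics}\label{cm}

In this section and the next, $\fg$ is a semisimple Lie algebra over $\bbF=\bbR$
or $\bbF=\bbC$, and $\beta(v,w)=\tr(\ad_v\ad_w)$. Metrics and connections are
left-invariant, and holomorphic if $\bbF=\bbC$. Scalars also stand for multiples
of the identity.

Let $\cT$ be the space of $\beta$-self-adjoint endomorphisms of $\fg$. We
identify $A\in\cT$ with the symmetric form $\beta(A\,\cdot\,,\cdot)$. Thus
$\beta=1$, and a \emph{metric} is an invertible $P\in\cT$.

Connections form the space $\cY$ of bilinear mappings $(v,w)\mapsto\nabla_vw$ from
$\fg\times\fg$ to $\fg$. We write $\nabla w$ for the endomorphism
$v\mapsto\nabla_vw$. The torsion-free connections form $D+\cS$, where
$D_vw=[v,w]/2$ and $\cS\subset\cY$ consists of the symmetric mappings. They are
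therefore determined by the values $\nabla_vv$. For $\nabla\in\cY$ and $A\in\cT$
define $\nn\in\cT$ and the covariant derivative $\nabla A\in\cS$ by
\begin{equation}\label{def}
\begin{aligned}
\nn(v,w)&=\tr(\nabla v\circ\nabla w),\\
\beta((\nabla A)_vw,u)&=-\beta(A\nabla_uv,w)-\beta(Av,\nabla_uw).
\end{aligned}
\end{equation}
Invariance of $\beta$ gives
\begin{equation}\label{dav}
(DA)_vv=[Av,v],\qquad D\beta=0,\qquad4\{D\cdot D\}=\beta.
\end{equation}

\begin{lem}\label{lc}
The Levi-Civita connection $\nabla$ and the Ricci tensor $\rho$ of a metric $P$
satisfy $\rho=-\nn$ and
\begin{equation}\label{nab}
2\nabla v=P^{-1}(\ad_vP-\ad_{Pv})-\ad_v,\qquad\nabla_vv=P^{-1}[v,Pv].
\end{equation}
\end{lem}

\begin{proof}
The first formula in (\ref{nab}) reads
$2\nabla_wv=[w,v]+P^{-1}([v,Pw]+[w,Pv])$. It defines a torsion-free connection
with $\beta(\nabla_wv,Pv)=0$, which proves (\ref{nab}). Next, $\rho(v,w)$ is the
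trace of $u\mapsto\nabla_u\nabla_vw-\nabla_v\nabla_uw-\nabla_{[u,v]}w$, that is, of
\[
\nabla(\nabla_vw)-[\nabla_v,\nabla w]-\nabla w\circ\nabla v.
\]
The first term is traceless, since $\nabla x=\nabla_x-\ad_x$ is a difference of
operators that are skew-adjoint for $P$ and $\beta$, respectively. So is the
commutator.
\end{proof}

As in \cite{DG}, let $\cE$ be the set of \emph{Einstein connections}, the
Levi-Civita connections of Einstein metrics, and let $\cW$ be the set of
\emph{weakly-Einstein connections}, those $\nabla\in D+\cS$ for which
$\nabla\nn=0$. Lemma~\ref{lc} gives $\cE\subset\cW$.

\section{The Einstein operator}\label{eo}

For a metric $P$ with Levi-Civita connection $\nabla$, put
\[
E(P)=4\nn-P=-4\rho-P\in\cT.
\]
The mapping $E$ is rational and commutes with the automorphisms of $\fg$. Its
zeros are the Einstein metrics with Einstein constant $-1/4$.

\begin{rem}\label{weak}
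If $\nabla\in\cW$ is close to $D$, then $P=4\nn$ is close to $1$. It is therefore
a metric, and it is $\nabla$-parallel. Hence $\nabla$ is the Levi-Civita
connection of $P$, and $E(P)=0$.
\end{rem}

Define a commutative product $*$ and linear operators $\Omega,L$ on $\cT$ by
\[
\beta((A*A')v,v)=\tr(A\,\ad_vA'\ad_v),\qquad\Omega A=2A*1,\qquad LA=\Omega A-A.
\]
Note that $1*1=1$, and so $L1=1$.

\begin{lem}\label{expan}
For $A\in\cT$ near $0$,
\begin{equation}\label{exp}
E(1-A)=LA+3A*A+A^2-A(\Omega A)-(\Omega A)A+O(|A|^3).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{nab}), $2\nabla v$ is the difference of the $P$-self-adjoint operator
$P^{-1}\ad_vP-\ad_v$ and the $P$-skew-adjoint operator $P^{-1}\ad_{Pv}$. Thus
$\tr(2\nabla v)^2$ is the sum of the traces of their squares, which gives
\[
E(P)=2-2P^{-1}\!*P+P(P^{-1}\!*P^{-1})P-P.
\]
For $P=1-A$ we have, up to terms of order three,
\[
2P^{-1}\!*P=2+\Omega(A^2)-2A*A,\qquad
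P^{-1}\!*P^{-1}=1+\Omega A+\Omega(A^2)+A*A.
\]
Substitution yields (\ref{exp}).
\end{proof}

\begin{rem}\label{fit}
Suppose that an endomorphism $N$ of a finite-dimensional space $V$ vanishes on a
subspace $K$ and induces an automorphism of $V/K$. Then $K$ is the whole
generalized null space of $N$. Hence $K=\Ker N$ and $V=K\oplus NV$, while $N$ is
invertible on $NV$.
\end{rem}

\section{Traces in $\fsl(n,\bbC)$}\label{tr}

From now on $n\ge3$. In this section and the next the Lie algebra is
$\fh=\fsl(n,\bbC)$, over $\bbC$. For matrices $v,w$ we write $(v,w)=\tr vw$ and
$w_0=w-(\tr w)/n$, and we use the norm $|w|^2=\tr ww^*$. The group $\GL(n,\bbC)$
acts on $\fh$ by conjugation, and hence on $\cT$. Both actions are written
$g\cdot{}$, and all our constructions are equivariant.

For $a\in\fh$ put $c=(a^2)_0$ and $\xi=(a,a)/n$, so that $a^2=c+\xi$, and define
\begin{equation}\label{ops}
T_av=(av+va)_0,\qquad\Theta_av=(a,v)\,a/n,\qquad M_av=(ava)_0.
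\end{equation}
These operators are self-adjoint for $(\ ,\ )$. By (\ref{dav}),
\begin{equation}\label{dop}
(DT_a)_vv=[a,v^2],\quad(D\Theta_a)_vv=[a,(a,v)v/n],\quad(DM_a)_vv=[a,vav].
\end{equation}

\begin{lem}\label{trace}
We have $\beta=2n(\ ,\ )$ and
\begin{gather}
\Omega T_a=T_a,\qquad\Omega M_a=-2\Theta_a,\qquad
n^2\Omega\Theta_a=T_c+2\xi-2M_a,\label{om}\\
T_a*T_a=\xi+M_a-2\Theta_a,\qquad T_a^2=T_c+2\xi+2M_a-4\Theta_a.\label{tt}
\end{gather}
\end{lem}

\begin{proof}
Let $x\otimes y$ denote the endomorphism $w\mapsto xwy$ of $\fgl(n,\bbC)$. The
trace of $(x\otimes y)(x'\otimes y')$ is $(x,x')(y,y')$. Since $\ad_v$ kills the
scalars and takes values in $\fh$, the traces defining $\beta$, $*$ and $\Omega$
may be computed in $\fgl(n,\bbC)$, with $T_a$ and $M_a$ replaced by
$a\otimes1+1\otimes a$ and $a\otimes a$. From
\[
\ad_v^2=v^2\otimes1-2v\otimes v+1\otimes v^2
\]
we get $\beta(v,v)=2n(v,v)$. Hence $n((\Omega A)v,v)=\tr(A\,\ad_v^2)$. For
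$A=T_a$, $M_a$ and $\Theta_a$ this trace equals, respectively,
\[
2n(a,v^2),\qquad-2(a,v)^2,\qquad
(a,\ad_v^2a)/n=[2(a^2,v^2)-2(ava,v)]/n.
\]
As $(T_av,v)=2(a,v^2)$, we obtain (\ref{om}). Next,
\[
(a\otimes1+1\otimes a)\,\ad_v=av\otimes1-a\otimes v+v\otimes a-1\otimes va,
\]
and the square of this operator has trace $2n(ava,v)+2(a,a)(v,v)-4(a,v)^2$.
Dividing by $2n$ gives $T_a*T_a$. The formula for $T_a^2$ follows from
$T_av=av+va-2(a,v)/n$.
\end{proof}

Put $\cK=\{T_a:a\in\fh\}$ and $\cR=L\cT$.

\begin{lem}\label{split}
The mappings $a\mapsto DT_a$ and $a\mapsto T_a$ are injective. Moreover,
$\cK=\Ker L$ and $\cT=\cK\oplus\cR$, and $L$ is invertible on $\cR$.
\end{lem}

\begin{proof}
The kernel of $a\mapsto DT_a$ is an ideal of the simple Lie algebra $\fh$. It is
proper by (\ref{dop}), since for $n\ge3$ some $v\in\fh$ has a nonscalar square.
This proves injectivity.

The $\Theta_a$ span $\cT$, as squares of linear forms span all quadratic forms.
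By (\ref{om}), $\Omega^2$ therefore acts on $\cT/(\cK+\bbC1)$ as the scalar
$4/n^2\ne1$. Since $L1=1$, the operator $L$ is invertible on $\cT/\cK$. It vanishes
on $\cK$, and Remark~\ref{fit} applies.
\end{proof}

We thus have an equivariant linear mapping $\pi:\cT\to\fh$ with $\pi T_a=a$ and
$\pi\cR=0$. In particular, $\pi1=0$. Define
\begin{equation}\label{ha}
H_a=T_a+Q_a,\qquad Q_a=\frac{(n^2+4)M_a-4n^2\Theta_a}{n^2-4}.
\end{equation}
By (\ref{exp}) and (\ref{om}), $E(1-H_a)=LQ_a+3T_a*T_a-T_a^2+O(|a|^3)$. Formulae
(\ref{om}) and (\ref{tt}) give
\[
LQ_a=2\Theta_a-M_a-\frac{4T_c+8\xi}{n^2-4},\qquad
3T_a*T_a-T_a^2=M_a-2\Theta_a+\xi-T_c.
\]
Consequently,
\begin{equation}\label{key}
E(1-H_a)=\frac{(n^2-12)\,\xi-n^2T_c}{n^2-4}+O(|a|^3).
\end{equation}

\section{Matrices of square zero}\label{sz}

\begin{lem}\label{exist}
Let $a\in\fh$ and $a^2=0$. Then $Q_a\in\cR$, and $1-H_a$ is a metric with
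$E(1-H_a)=0$. Its Levi-Civita connection is $D+DH_a$.
\end{lem}

\begin{proof}
Here $c=0$ and $\xi=0$. By (\ref{om}), $\cR$ contains $-LM_a=M_a+2\Theta_a$ and
$-n^2L\Theta_a=2M_a+n^2\Theta_a$. Since $n^2\ne4$, it contains $M_a$, $\Theta_a$
and $Q_a$.

For $t\ne0$, let $g_t$ act on $\bbC^n$ as $t$ on the image of $a$, and as $1$ on a
fixed complement. Then $g_t\cdot a=ta$. So $1-H_a$ is conjugate to $1-H_{ta}$,
which is invertible for small $t$, and
\[
g_t\cdot E(1-H_a)=E(1-H_{ta}).
\]
On $\fh$, the action of $g_t$ involves only the powers $t^{-1},1,t$. The left-hand
side is therefore a linear combination of $t^{-2},\dots,t^2$ with constant
coefficients. The right-hand side is $O(t^3)$ as $t\to0$, by (\ref{key}). Hence
both vanish.

Finally, by (\ref{nab}), $\nabla_vv=(1-H_a)^{-1}[H_av,v]$. By (\ref{dop}),
$[H_av,v]$ has the form $[a,w]$. As $a^2=0$, each operator (\ref{ops}) kills
$[a,w]$. Thus $\nabla_vv=[H_av,v]=(DH_a)_vv$.
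\end{proof}

\section{Real forms and the underlying real Lie algebra}\label{rf}

Let $\fh_\bbR$ be $\fh$ regarded as a real Lie algebra. We consider the following
pairs $(\fg,\ve)$, with $n,l,j$ as in (\ref{grp}):
\begin{equation}\label{lst}
\begin{array}{l}
(\fsl(n,\bbR),1),\quad(\fsl(n/2,\bbH),1),\quad(\fsu(l,j),\ii),\\[2pt]
(\fh,\ve)\ \text{ and }\ (\fh_\bbR,\ve),\ \text{ where }\ve=1\text{ or }\ve=\ii.
\end{array}
\end{equation}
The first three Lie algebras are real forms of $\fh$. The symbol $\cT$ keeps its
meaning for $\fh$, and $\cT_\fg$ denotes the corresponding space for $\fg$. For
$a\in\fg$ put $\tau_a=T_{\ve a}$ and $\eta_a=H_{\ve a}$.

\begin{lem}\label{real}
For each pair {\rm(\ref{lst})}, $\tau_a$ and $\eta_a$ belong to $\cT_\fg$, and the
following hold.
\begin{enumerate}
\item[(a)] $\cT_\fg=\Ker L\oplus L\cT_\fg$, where $\Ker L=\{\tau_a:a\in\fg\}$.
\item[(b)] If $a\in\fg$ and $a^2=0$, then $\eta_a-\tau_a\in L\cT_\fg$, and
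$1-\eta_a$ is a zero of $E$ with Levi-Civita connection $D+D\eta_a$.
\item[(c)] A zero $P\in\cT_\fg$ of $E$, sufficiently close to $1$, is also a zero
of $E$ in $\cT$, and $\pi(1-P)\in\ve\fg$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\fg=\fh$ this is contained in Lemmas~\ref{split} and~\ref{exist}.

Let $\fg$ be a real form. Complex-linear extension makes $\cT_\fg$ a real form of
$\cT$, and is compatible with traces, $E$, $L$ and Levi-Civita connections. The
operators (\ref{ops}), formed with $\ve a$ for $a\in\fg$, preserve $\fg$. Indeed,
real and quaternionic matrices form associative algebras with real traces. In
the case of $\fsu(l,j)$, the matrix $b=\ii a$ is self-adjoint, and so $bv+vb$,
$bvb$ and $(b,v)b$ are skew-adjoint for $v\in\fg$. The kernel and image of $L$ on
$\cT_\fg$ are real forms of $\cK$ and $\cR$. For dimensional reasons the kernel
consists of the $\tau_a$. All claims now follow from the complex case.

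Let $\fg=\fh_\bbR$. The real trace of a complex-linear operator is twice the real
part of its complex trace, and that of an antilinear operator is $0$. So the
Killing form of $\fg$ is $2\,\mathrm{Re}\,\beta$. Multiplication by $\ii$ is
self-adjoint for it, whence $\cT_\fg=\cT\oplus\cT'$, with $\cT'$ consisting of
antilinear operators. On $\cT$, the real and complex versions of $E$, $L$ and the
Levi-Civita connection coincide. On $\cT'$ we have $\Omega=0$, that is, $L=-1$.
This proves (a) and (b). The $\cT'$-component of $E$ vanishes on $\cT$, and by
(\ref{exp}) its derivative at $1$ along $\cT'$ is the identity. By the implicit
function theorem it has no other zeros near $1$, which proves (c).
\end{proof}

\section{The main results}\label{mr}

Let $\Delta:\cS\to\cS$ be the differential at $D$ of $\nabla\mapsto4\nabla\nn$.
With the polarized form of $\nn$, the product rule and (\ref{dav}) give
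\begin{equation}\label{del}
\Delta S=S\beta+8D\{D\cdot S\}.
\end{equation}
We shall see that $\cS=\Ker\Delta\oplus\Delta\cS$, and we denote by $\Pi$ the
projection onto the first summand. Below, $\beta$ is the Killing form of $\fg$, and
$[\ ]$ applied to a number is its integer part.

\begin{thm}[Derdzinski--Gal]\label{main}
For a pair $(\fg,\ve)$ in {\rm(\ref{lst})}, let
\[
\cP=\{a\in\fg:a^2=0\},\qquad\cC=\{D+D\eta_a:a\in\cP\}.
\]
Then $\cC\subset\cE$, and the following hold.
\begin{enumerate}
\item[(i)] The Ricci tensor of $D+D\eta_a\in\cC$ is $(\eta_a-\beta)/4$. It is
nondegenerate and parallel.
\item[(ii)] The mapping $a\mapsto D+D\eta_a$ is a bijection $\cP\to\cC$.
\item[(iii)] Its inverse sends $\nabla$ to the unique $a\in\fg$ with
$\Pi(\nabla-D)=D\tau_a$.
\item[(iv)] $\cC$ is an algebraic, and hence closed, subset of $\cY$.
\item[(v)] $\cC$ is relatively open in $\cE$ and in $\cW$.
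\item[(vi)] $\cC$ is a connected component of $\cE$ and of $\cW$.
\item[(vii)] The dimension of $\cC$ is $[n^2/2]$ over $\bbF$ for $\fsl(n,\bbF)$.
Its real dimension is $2lj$ for $\fsu(l,j)$, and $4[n^2/8]$ for $\fsl(n/2,\bbH)$.
\item[(viii)] In these three cases $\cC$ consists of $[n/2]+1$, $(j+1)(j+2)/2$ and
$[n/4]+1$ orbits of the adjoint action of $\GL(n,\bbF)$, $\SU(l,j)$ and
$\SL(n/2,\bbH)$, respectively. The orbits of $\SL(n,\bbF)$ are those of
$\GL(n,\bbF)$, except that one orbit splits in two when $\bbF=\bbR$ and $n$ is
even.
\end{enumerate}
Explicitly, with $b=\ve a$, the connection $\nabla=D+D\eta_a$ is given by
\begin{equation}\label{nvw}
\begin{gathered}
2\nabla_vw=[v,w]+[b,\,vw+wv+Z],\quad\text{where}\\
(n^2-4)Z=(n^2+4)(vbw+wbv)-4n(b,v)w-4n(b,w)v.
\end{gathered}
\end{equation}
\end{thm}

\begin{thm}\label{isol}
Every left-invariant Einstein metric on $\SU(n)$, $n\ge3$, sufficiently close to a
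given nonzero multiple of $\beta$ is itself a multiple of $\beta$.
\end{thm}

\begin{thm}\label{holo}
The set $\cC$ for $\fh_\bbR$ is the same as for $\fh$. In particular, all
weakly-Einstein connections in $\fh_\bbR$ close to $D$ are complex-bilinear. In
terms of the complex forms $\eta_a$ and $\beta$, the real Ricci tensor of
$D+D\eta_a$ is $2\,\mathrm{Re}\,(\eta_a-\beta)/4$.
\end{thm}

\begin{rem}\label{corr}
In \cite{DG} the number of orbits for $\SL(n,\bbR)$ is given as $[n/2]+1$ for all
$n$. For even $n$ this is correct if one conjugates by $\GL(n,\bbR)$, while under
$\SL(n,\bbR)$ the number is $n/2+2$. The splitting is a known feature of real
nilpotent orbits \cite[Section 9.3]{CM}.
\end{rem}

\section{Proof of Theorem~\ref{main}, first part}\label{fp}

The inclusion $\cC\subset\cE$ and (i) follow from Lemma~\ref{real}(b). Formula
(\ref{nvw}) arises from (\ref{dop}) and (\ref{ha}) by polarization.

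To describe $\Pi$, let $\nabla$ be the Levi-Civita connection of $P=1-tA$, where
$A\in\cT_\fg$. By (\ref{nab}), $\nabla=D+tDA+O(t^2)$. Differentiating the equalities
$\nabla P=0$ and $4\nabla\nn=\nabla E(P)$ at $t=0$, we get
\begin{equation}\label{int}
(DA)\beta=DA,\qquad\Delta(DA)=D(LA).
\end{equation}
The operator $S\mapsto S\beta$ is invertible on $\cS$, since $S\beta=0$ makes $D+S$
the Levi-Civita connection of $\beta$. By (\ref{del}) and (\ref{int}), it induces
on $\cS/D\cT_\fg$ the same operator as $\Delta$. So $\Delta$ is invertible on this
quotient. By (\ref{int}) and Lemma~\ref{real}(a), $\Delta$ vanishes on
$D(\Ker L)$ and maps $D(L\cT_\fg)$ onto itself. Hence $\Delta$ is invertible on
$\cS/D(\Ker L)$, and Remark~\ref{fit} yields
\[
\cS=\Ker\Delta\oplus\Delta\cS,\qquad\Ker\Delta=\{D\tau_a:a\in\fg\},\qquad
D(L\cT_\fg)\subset\Delta\cS.
\]
Now Lemma~\ref{real}(b) gives $\Pi(D\eta_a)=D\tau_a$ for $a\in\cP$. As
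$a\mapsto D\tau_a$ is injective (Lemma~\ref{split}), we obtain (ii) and (iii).

The equation $\Pi(\nabla-D)=D\tau_a$ defines $a$ as an affine function of
$\nabla\in D+\cS$. Then $\cC$ is cut out of $D+\cS$ by the quadratic equations
$a^2=0$ and $\nabla=D+D\eta_a$. This proves (iv), and shows that the bijection in
(ii) is an equivariant isomorphism of algebraic sets.

\section{Block-invariant metrics}\label{bl}

In this section and the next we return to $\fh$. Here $n=2m\ge4$, and, in terms of
$m\times m$ blocks,
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\begin{lem}\label{block}
If a metric $P$ with $E(P)=0$ is fixed by all block-diagonal
$g\in\GL(n,\bbC)$, then $s\cdot P=P$.
\end{lem}

\begin{proof}
Write $\fh=\fk\oplus\fm$, the sum of the block-diagonal and off-diagonal parts.
Then $\fk=\fk_0\oplus\fk_1\oplus\fk_2$, where $\fk_0=\bbC J$ and $\fk_1,\fk_2$ are
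the two copies of $\fsl(m,\bbC)$. These three summands and the two blocks of $\fm$
are irreducible and pairwise inequivalent under the block-diagonal group. By
Schur's lemma, $P$ is a scalar on each. The two blocks of $\fm$ are dually paired by
$\beta$, so their scalars agree. Thus $P=y$ on $\fm$ and $P=yx_p$ on $\fk_p$, with
nonzero $y,x_0,x_1,x_2\in\bbC$. We must show that $x_1=x_2$.

The hypothesis reads $\tr(2\nabla v)^2=\beta(Pv,v)$. For $v\in\fk_p$, formula
(\ref{nab}) shows that $2\nabla v$ equals $-\ad_v$ on $\fk$ and $-x_p\ad_v$ on
$\fm$. The trace of $\ad_v^2$ on $\fk$ is $0$ if $p=0$, and is
$2m(v,v)=\beta(v,v)/2$ if $p=1,2$. Hence
\begin{equation}\label{eqk}
x_0=y,\qquad x_p^2-2yx_p+1=0\quad\text{for }p=1,2.
\end{equation}
Now take $v=s\in\fm$. By (\ref{nab}), $2\nabla s$ equals $-\ad_s$ on $\fm$ and
$(x_p-2)\ad_s$ on $\fk_p$. It interchanges $\fk$ and $\fm$, so the trace of its
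square is twice the trace on $\fk$. On $\fk_p$ that square is $(2-x_p)\ad_s^2$.
Here $\ad_s^2w=2w-2sws$, and $w\mapsto sws$ is $-1$ on $\fk_0$ and swaps $\fk_1$
with $\fk_2$. Since $\beta(Ps,s)=8m^2y$, we obtain
\begin{equation}\label{eqm}
4m^2y=4(2-x_0)+2(m^2-1)(4-x_1-x_2).
\end{equation}
If $x_1\ne x_2$, then (\ref{eqk}) gives $x_1+x_2=2y$, and (\ref{eqm}) becomes
$y=2-y$. But $y=1$ in (\ref{eqk}) forces $x_1=x_2=1$, a contradiction.
\end{proof}

\section{Einstein metrics near the Killing form}\label{nk}

\begin{thm}\label{local}
Let $P\in\cT$ be sufficiently close to $1$, with $E(P)=0$, and let $a=\pi(1-P)$.
Then $a^2=0$ and $P=1-H_a$.
\end{thm}

\begin{proof}
Let $\Psi(P)\in\fh\times\cR$ be the pair formed by $\pi(1-P)$ and the
$\cR$-component of $E(P)$. The mapping $\Psi$ is holomorphic and equivariant, and
$\Psi(1-A)=(\pi A,LA)+O(|A|^2)$. By Lemma~\ref{split}, it has a local inverse. For
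$a$ in a small open ball $\cB\subset\fh$ about $0$, put
\[
\Phi(a)=\Psi^{-1}(a,0),\qquad F(a)=\pi E(\Phi(a)).
\]
Then $\Phi(a)=1-T_a+O(|a|^2)$ and $E(\Phi(a))=T_{F(a)}$. A zero $P$ of $E$ near $1$
equals $\Phi(a)$, where $a=\pi(1-P)$ and $F(a)=0$. For small $a$ with $a^2=0$,
Lemma~\ref{exist} gives $\Psi(1-H_a)=(a,0)$, that is, $\Phi(a)=1-H_a$. It thus
suffices to show that, for a sufficiently small $\cB$, every zero of $F$ has square
zero.

We use two properties of $F$. First, $\pi\circ E$ has zero differential at $1$,
while $\Phi(a)$ and $1-H_a$ differ by $O(|a|^2)$. So (\ref{key}) gives
\begin{equation}\label{fqu}
F(a)=\kappa\,(a^2)_0+O(|a|^3),\qquad\kappa=-n^2/(n^2-4)\ne0.
\end{equation}
Secondly, for every $g\in\GL(n,\bbC)$,
\begin{equation}\label{equ}
\Phi(g\cdot a)=g\cdot\Phi(a),\quad F(g\cdot a)=g\cdot F(a)
\qquad\text{if }a\in\cB\text{ and }g\cdot a\in\cB.
\end{equation}
Indeed, for fixed $g$ this holds near $a=0$, since $\Psi$ is equivariant and locally
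injective. The identity theorem extends it to the convex set
$\cB\cap g^{-1}\!\cdot\cB$.

\smallskip
\emph{Step 1: the only diagonal zero of $F$ is $0$.}
Suppose that $z=\diag(z_1,\dots,z_n)\ne0$ and $F(z)=0$. By (\ref{equ}), $F$ vanishes
at the nearby conjugates of $z$. Its differential $dF_z$ therefore kills
$[z,e_{pq}]=(z_p-z_q)e_{pq}$, where $e_{pq}$, $p\ne q$, are the matrix units. By
(\ref{fqu}), $dF_z(e_{pq})=\kappa(z_p+z_q)e_{pq}+O(|z|^2)$. Hence, with
$\delta=\max_p|z_p|$ and a constant $C$ independent of $z$,
\begin{equation}\label{gap}
|z_p+z_q|\le C\delta^2\qquad\text{whenever }z_p\ne z_q.
\end{equation}
We take $\cB$ so small that $nC\delta<1$ for all diagonal $z\in\cB$. Permuting the
entries, we may assume that $|z_1|=\delta$.

If $z_1,z_p,z_q$ were distinct, (\ref{gap}) and
$2z_1=(z_1+z_p)+(z_1+z_q)-(z_p+z_q)$ would give $2\delta\le3C\delta^2<\delta$. So
the traceless matrix $z$ has exactly two eigenvalues, $z_1$ and $z'$, of
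multiplicities $m$ and $n-m$. Tracelessness reads $(n-2m)z_1=(n-m)(z_1+z')$, and
(\ref{gap}) yields $|n-2m|\le nC\delta<1$. Thus $n=2m$ and, after a permutation,
$z=z_1J$.

By (\ref{equ}), all block-diagonal matrices fix $\Phi(z)$, which is a zero of $E$.
Lemma~\ref{block} shows that $s$ fixes $\Phi(z)$, and hence also
$z=\pi(1-\Phi(z))$. This is a contradiction, since $s\cdot z=-z$.

\smallskip
\emph{Step 2: every zero $a$ of $F$ is nilpotent.}
After a unitary conjugation, $a$ is upper triangular. Conjugation by
$\diag(t^n,\dots,t^2,t)$, with $0<t\le1$, multiplies its $(p,q)$ entry by
$t^{q-p}$, and so keeps it in $\cB$. As $t\to0$ these conjugates tend to the
diagonal part of $a$. By (\ref{equ}), that diagonal part is a zero of $F$, and by
Step 1 it vanishes.

\smallskip
\emph{Step 3: every zero $a$ of $F$ has $a^2=0$.}
Being nilpotent, $a$ has the same Jordan form as $ta$. Thus $F(ta)=0$ for
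$0<t\le1$, and (\ref{fqu}) gives $(a^2)_0=0$. Since also $\tr a^2=0$, we have
$a^2=0$.
\end{proof}

\section{Conjugacy classes}\label{cc}

\begin{lem}\label{orb}
Assertions {\rm(vii)} and {\rm(viii)} of Theorem~\ref{main} hold with $\cP$ in place
of $\cC$. For the groups listed first in {\rm(viii)}, the orbit of any $a\in\cP$
contains $ta$ for all $t>0$.
\end{lem}

\begin{proof}
Let $\fg=\fsl(m,\bbK)$, where $\bbK$ is $\bbR$ or $\bbC$ and $m=n$, or $\bbK=\bbH$
and $m=n/2$. If $a\in\cP$ has rank $r$ over $\bbK$, then $\bbK^m$ has a basis
\begin{equation}\label{bas}
e_1,\dots,e_r,\ ae_1,\dots,ae_r,\ u_1,\dots,u_{m-2r},\qquad\text{with }au_q=0.
\end{equation}
The $\GL(m,\bbK)$-orbits are thus labelled by $r=0,\dots,[m/2]$. For $\bbK=\bbC$ or
$\bbH$, the group $\GL(m,\bbK)$ is the product of its center and $\SL(m,\bbK)$, so
the two groups have the same orbits. For $\bbK=\bbR$, the orbit of $a$ is a single
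$\SL(n,\bbR)$-orbit if a matrix of negative determinant commutes with $a$, and
otherwise splits in two. If $2r<n$, reversing the sign of $u_1$ provides such a
matrix. If $2r=n$, a matrix commuting with $a$ acts in equivalent ways on $\Ker a$
and $\bbR^n/\Ker a$, so its determinant is a square.

Let $\fg=\fsu(l,j)$, with Hermitian product $\langle\ ,\,\rangle$ on $\bbC^n$.
Diagonalizing the Hermitian form $-\ii\langle a\,\cdot\,,\cdot\rangle$, we write
\[
a=\ii\sum_{p=1}^k\pm\langle\,\cdot\,,f_p\rangle f_p
\]
with linearly independent $f_p$. The numbers $k_+,k_-$ of plus and minus signs are
invariants of $a$. The image of $a$ is the span of the $f_p$, and its kernel is the
orthogonal complement of that span. So $a^2=0$ if and only if the span is totally
null. Such $k$-tuples exist precisely when $k\le j$. By Witt's theorem, any two of
them are related by an element of $\mathrm U(l,j)=\mathrm U(1)\,\SU(l,j)$. The
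orbits are therefore labelled by the $(j+1)(j+2)/2$ pairs $(k_+,k_-)$ with
$k_++k_-\le j$.

In all cases $a$ and $ta$, $t>0$, carry the same label.

The dimension of the orbit of $a$ is the rank of $\ad_a$, which may be computed in
$\fgl(n,\bbC)$. Let $k$ be the complex rank of $a$, and use a basis (\ref{bas}) of
$\bbC^n$. A matrix commuting with $a$ is specified by arbitrary images of the $e_p$,
and arbitrary images in $\Ker a$ of the $u_q$. The rank of $\ad_a$ is thus
\[
n^2-kn-(n-2k)(n-k)=2k(n-k).
\]
As there are finitely many orbits, $\dim\cP$ is the value of this expression at the
largest admissible $k$. That $k$ is $[n/2]$, $j$ or $2[n/4]$, which gives
$[n^2/2]$, $2lj$ or $4[n^2/8]$.
\end{proof}

\section{Proofs of Theorem~\ref{main}, second part, and
Theorems~\ref{isol} and~\ref{holo}}\label{sp}

Let $\nabla\in\cW$ be close to $D$. By Remark~\ref{weak}, it is the Levi-Civita
connection of a zero $P$ of $E$ close to $1$. Lemma~\ref{real}(c) and
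Theorem~\ref{local} show that $P=1-\eta_a$ with $a\in\cP$, and so $\nabla\in\cC$ by
Lemma~\ref{real}(b). Thus $\cC$ contains an open neighborhood $\mathcal U$ of $D$ in
$\cW$.

Given any $a\in\cP$, choose $t>0$ with $D+D\eta_{ta}\in\mathcal U$. By
Lemma~\ref{orb}, some conjugation $g$ preserving $\fg$ sends $a$ to $ta$. It
preserves $\cW$ and $\cC$. So $g^{-1}\!\cdot\mathcal U$ is a neighborhood of
$D+D\eta_a$ in $\cW$, contained in $\cC$. Since $\cC\subset\cE\subset\cW$, this
proves (v).

The set $\cC$ is connected, being the image of the cone $\cP$, so (vi) follows from
(iv) and (v). Assertions (vii) and (viii) follow from Lemma~\ref{orb} and the
isomorphism $\cP\to\cC$ of Section~\ref{fp}. This completes the proof of
Theorem~\ref{main}.

For $\fg=\fsu(n)$ we have $\cP=\{0\}$, so $D$ is isolated in $\cE$. An Einstein
metric close to a given nonzero multiple of $\beta$ therefore has Levi-Civita
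connection $D$, and Ricci tensor $-\beta/4$. It is thus a multiple of $\beta$, which
proves Theorem~\ref{isol}.

Finally, formula (\ref{nvw}) is the same for $\fh$ and $\fh_\bbR$, and the Killing
form of $\fh_\bbR$ is $2\,\mathrm{Re}\,\beta$. Theorem~\ref{holo} now follows from
(i) and (v) applied to $\fh_\bbR$. \qed

\end{document}
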